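\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\sB}{\mathscr B}
\newcommand{\sT}{\mathscr T}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\Disp}{Disp}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Lau}{Lau}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sm}{Sm}

\newtheorem{thm}[subsubsection]{Theorem}
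\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{On the stack $\BT_{1,\BF_p}^G$ and Cartier descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\BG_m$ act on a smooth affine $\BF_p$-group $G$, with no weights greater than $1$ on $\fg=\Lie(G)$. Drinfeld proved that $1$-truncated $G$-displays with a connection satisfying the Katz condition are classified by a smooth algebraic stack, which is a gerbe over the stack of displays banded by the Lau group scheme. We deduce both statements from Cartier descent.

The point is that the Katz condition becomes the vanishing of a $p$-curvature once the $p$-operation on $\fg\oplus\fg_1$ is suitably modified. This identifies the pullback of Drinfeld's gerbe to $G$ with the gerbe of liftings of the torsor $\Fr:G\to G$ to an explicit central extension of the Frobenius kernel.
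\end{abstract}

\maketitle

\section{Introduction}
Throughout, $p$ is an arbitrary prime, and all schemes and stacks are over $\BF_p$. ``Smooth'' means ``smooth over $\BF_p$'' if no other base is indicated. For algebraic stacks we follow \cite{LM}. Torsors and gerbes refer to the fppf topology.

\subsection{The goal}
Let $G$ be a smooth affine group with a $\BG_m$-action whose weights on $\fg:=\Lie(G)$ are at most $1$. For a smooth scheme $S$, Drinfeld \cite{Dr} defined a groupoid $\BT_1^G(S)$, a group-theoretic analog of the groupoid of $1$-truncated Barsotti-Tate groups. Its objects are $1$-truncated $G$-displays with an integrable connection. The main requirement on the connection is the \emph{Katz condition}: its $p$-curvature and its Kodaira-Spencer form add up to zero.

The main theorems of \cite{Dr} say that $\BT_1^G$ comes from a smooth algebraic stack, and that this stack is a gerbe over the stack of displays $\Disp_1^G$, banded by a certain finite group scheme $\Lau_1^G$. Our goal is a simpler proof of these theorems, in the same generality. They are formulated in \S\ref{ss:main}.

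\subsection{The idea}
Locally, a display is given by a point $x\in G(S)$, and a connection by a $1$-form $\omega$ with values in the weight space $\fg_1$. Combine them into one form
\[
\alpha=(-dx\cdot x^{-1},\,\omega)
\]
with values in $\fg\oplus\fg_1$. The Kodaira-Spencer form is then a \emph{linear} function of $\alpha$, with values in the central summand $\fg_1$. So its Frobenius twist can be added to the $p$-operation of $\fg\oplus\fg_1$. For the new $p$-operation, the Katz condition just says that $d+\alpha$ has zero $p$-curvature.

By Cartier descent, such an $\alpha$ is a torsor under the corresponding group scheme $E$ of height~$1$. This $E$ is a central extension of the Frobenius kernel of $G$ by the Lau group scheme, and the shape of the first component of $\alpha$ means that the torsor lifts $\Fr_G^{-1}(x)$. Liftings of a torsor to a central extension always form a gerbe.

\subsection{Relation to earlier work}
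\subsubsection{The known proofs}
The proof in \cite[\S\S5--6]{Dr} has three steps. First, the Katz condition is rewritten as an inhomogeneous equation involving the Cartier operator, by a computation in coordinates which relies on the Cartier isomorphism. Second, this equation is shown to have solutions \'etale-locally. Third, the solutions of the homogeneous equation are identified with $\Lau_1^G$-torsors by quoting the Artin-Milne exact sequence \cite[Prop.~2.4]{AM}.

Here the three steps are replaced by the observation above. We use neither the Cartier operator nor the Artin-Milne sequence, and there is no equation to solve. The inputs specific to characteristic $p$ are Cartier descent and the basic theory of restricted Lie algebras; the latter is already needed to define $\Lau_1^G$. Both proofs end with a formal passage from a local description to the stack itself. It is implicit in \cite[\S6.3]{Dr}, and we write it out in \S\ref{s:proofs}.

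Gardner and Madapusi \cite[\S1.2]{GM} proved the corresponding theorems for a functor defined on all schemes via syntomification, using derived algebraic geometry and the representability results of \cite{BO}. Lau \cite{Lau} proved the gerbe property for all truncation levels. These results go beyond the main theorems of \cite{Dr}, and we do not reprove them.

\subsubsection{Origin of the ingredients}
Proposition~\ref{p:torsors} describes torsors under a group scheme of height $1$ by differential forms. In \cite[\S6.1.5]{Dr} its commutative case appears as an interpretation of the Artin-Milne sequence, and the general case is mentioned but is neither proved nor used. For Frobenius kernels of smooth groups over a perfect field, it was deduced from Cartier descent by Mammeri, see \cite{BM}. Cartier descent is applied to the coordinate algebra of a torsor in \cite{CZ}. Our proof of the proposition follows these ideas.

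Building extensions by changing a $p$-operation goes back to Hochschild \cite{H54}, who also used restricted Lie algebra extensions to describe Brauer classes split by Frobenius \cite{H55}. A link between prescribed $p$-curvature and gerbes is familiar for line bundles, see \cite[\S4]{OV}. To my knowledge, the group scheme $E$ and Theorem~\ref{t:key} are new.

\subsection{Structure of the article}
Section~\ref{s:recollections} contains the definitions and the statements. In \S\ref{s:height one} we apply Cartier descent to group schemes of height $1$. The heart of the proof is \S\ref{s:Katz}, and \S\ref{s:proofs} completes it. Two standard lemmas on stacks are proved in Appendix~\ref{s:stacks}.

\section{Recollections on $\Disp_1^G$ and $\BT_1^G$}\label{s:recollections}
The definitions in this section are those of \cite[\S\S2--4]{Dr}.

\subsection{The group $G$}
Fix a smooth affine group $G$ with a $\BG_m$-action such that the weight decomposition of its Lie algebra has the form $\fg=\bigoplus_{i\le1}\fg_i$. It need not be connected or reductive. Let $\pr:\fg\to\fg_1$ be the projection, and let $\xi\mapsto\xi^{(p)}$ be the $p$-operation of $\fg$. For reasons of weight,
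\begin{equation}\label{e:weights}
[\fg_1,\fg_1]\subset\fg_2=0,\qquad \fg_1^{(p)}\subset\fg_p=0.
\end{equation}

Let $M:=G^{\BG_m}$, and let $P^+=M\ltimes U^+$ and $P^-=M\ltimes U^-$ be the attractor and the repeller. These subgroups are smooth, with $\Lie(M)=\fg_0$, $\Lie(U^+)=\fg_1$ and $\Lie(P^-)=\Ker(\pr)$, see \cite[\S2.1]{CGP}. We view $\fg_1$ as a $P^+$-submodule of $\fg$ and as a $P^-$-quotient of $\fg$. Both actions factor through $M$.

\subsection{Displays and the Lau group scheme}
\subsubsection{The stack $\Disp_1^G$}\label{sss:Disp}
A \emph{display} over a scheme $S$ consists of a right $P^+$-torsor $\cF^+$, a right $P^-$-torsor $\cF^-$, and isomorphisms of induced torsors
\begin{equation}\label{e:display}
\cF^+_G\iso\cF^-_G,\qquad \cF^+_M\iso\Fr_S^*\cF^-_M.
\end{equation}
Displays form a stack $\Disp_1^G$.

A point $x\in G(S)$ gives a display in which both torsors are trivial, the first map in \eqref{e:display} is left multiplication by $x$, and the second is the identity. Every display has this form \'etale-locally. So, as in \cite{PWZ}, the map $G\to\Disp_1^G$ is a torsor under the group
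\[
K:=\{(g,h)\in P^+\times P^-\mid g_M=\Fr(h_M)\},
\]
which acts by $x\mapsto hxg^{-1}$. As a scheme, $K\simeq U^+\times P^-$. Hence $K$ is smooth and affine, and $\dim K=\dim G$.

\subsubsection{The group scheme $\Lau_1^G$}
For any display, \eqref{e:display} gives maps of vector bundles
\begin{equation}\label{e:Lau}
\Fr_S^*(\fg_1)_{\cF^-}=(\fg_1)_{\cF^+}\hookrightarrow\fg_{\cF^+}\iso\fg_{\cF^-}\xrightarrow{\ \pr\ }(\fg_1)_{\cF^-}.
\end{equation}
Their composite is a $p$-operation on the abelian Lie algebra $(\fg_1)_{\cF^-}$. The corresponding commutative group schemes of height $1$ (see \S\ref{sss:dictionary}) define a group scheme $\Lau_1^G$ over $\Disp_1^G$.

\subsection{The groupoid $\BT_1^G(S)$}\label{ss:BT}
Suppose that $S$ is smooth. The letter $D$ will always stand for a local vector field on $S$. The $p$-curvature of an integrable connection $\nabla$ is
\[
\psi_\nabla(D):=(\nabla_D)^p-\nabla_{D^p}.
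\]
An integrable connection with $\psi_\nabla=0$ is called \emph{$p$-integrable}.

Given a display, a connection $\nabla$ on $\cF^+$ induces one on $\cF^-_G$. In a local trivialization of $\cF^-$ write the latter as $d+\beta$, where $\beta$ is a $\fg$-valued $1$-form. The forms $\pr(\beta)$ glue to the \emph{Kodaira-Spencer form} $\KS_\nabla\in H^0(S,(\fg_1)_{\cF^-}\otimes\Omega^1_S)$.

An object of $\BT_1^G(S)$ is a display over $S$ with a connection $\nabla$ on $\cF^+$ such that
\begin{enumerate}
\item[(a)] $\nabla$ induces the canonical connection on $\cF^+_M=\Fr_S^*\cF^-_M$;
\item[(b)] $\nabla$ is integrable;
\item[(c)] $\psi_\nabla(D)+\Fr_S^*(\KS_\nabla(D))=0$ for all $D$.
\end{enumerate}
The \emph{Katz condition} (c) is an equality of sections of $(\fg_1)_{\cF^+}=\Fr_S^*(\fg_1)_{\cF^-}$.\footnote{In \cite[\S4.2.1]{Dr} the symbol $\Fr_S^*$ is absent from (c), because $(\fg_1)_{\cF^-}$ is identified there with the sheaf of horizontal sections of its Frobenius pullback.}

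\subsection{Formulation of the main theorems}\label{ss:main}
Let $\Sm$ be the category of smooth schemes with the \'etale topology. We write $\sX_{\Sm}$ for the restriction of a stack $\sX$ to $\Sm$. The next two statements are Theorems~4.4.1--4.4.2 and Corollary~4.4.3 of \cite{Dr}.

\begin{thm}\label{t:1}
The functor $S\mapsto\BT_1^G(S)$ is the restriction to $\Sm$ of a smooth algebraic stack $\BT_{1,\BF_p}^G$. This stack is quasi-compact, has affine diagonal, and has pure dimension $0$.
\end{thm}

Lemma~\ref{l:Yoneda}(i) shows that such a stack is unique, and that forgetting $\nabla$ defines a morphism $\pi:\BT_{1,\BF_p}^G\to\Disp_1^G$.

\begin{thm}\label{t:2}
Via $\pi$, the stack $\BT_{1,\BF_p}^G$ is an fppf gerbe over $\Disp_1^G$ with band $\Lau_1^G$.
\end{thm}

\section{Torsors under group schemes of height $1$}\label{s:height one}
\subsection{Recollections}
\subsubsection{Restricted Lie algebras}\label{sss:dictionary}
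The noncommutative polynomial
\[
J(X,Y):=(X+Y)^p-X^p-Y^p
\]
over $\BF_p$ is a Lie polynomial \cite[Ch.~V, \S7]{J}; we will not need to know which one. A \emph{$p$-operation} on a Lie $\cO_S$-algebra is a map $a\mapsto a^{[p]}$ such that
\[
\operatorname{ad}(a^{[p]})=(\operatorname{ad}a)^p,\qquad (fa)^{[p]}=f^pa^{[p]},\qquad (a+b)^{[p]}=a^{[p]}+b^{[p]}+J(a,b).
\]
These axioms show that the sum of a $p$-operation and a $p$-linear map with values in the center is again a $p$-operation.

A group scheme over $S$ is said to have \emph{height $1$} if it is finite, locally free, and killed by its relative Frobenius; it may be noncommutative. By \cite[Exp.~VII$_{\rm A}$, \S7]{SGA3}, the functor $\Lie$ is an equivalence from such group schemes to restricted Lie $\cO_S$-algebras that are locally free of finite rank. It commutes with base change, and rank $r$ corresponds to order $p^r$. A short exact sequence of such Lie algebras gives a short exact sequence of group schemes.\footnote{Over a field, compare Lie algebras and orders. The general case follows by the fiberwise criterion of flatness.}

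\subsubsection{Cartier descent}\label{sss:Cartier}
For the rest of \S\ref{s:height one}, let $S$ be smooth, so that $\Fr_S$ is faithfully flat. If $\cN$ is a quasi-coherent sheaf, let $d$ be the canonical connection on $\Fr_S^*\cN$, for which sections pulled back from $\cN$ are horizontal. We write $D$ instead of $d_D$.

Cartier's theorem \cite[Thm.~5.1]{K} says that $\cN\mapsto(\Fr_S^*\cN,d)$ is an equivalence from quasi-coherent sheaves on $S$ to quasi-coherent sheaves with a $p$-integrable connection. This functor clearly respects tensor products.

\subsection{The connection $d+\alpha$}
\subsubsection{Notation}
Let $\Gamma$ be an affine group scheme over $S$ which is either smooth over $S$ or of height $1$. Let $\cO_\Gamma$ be its coordinate $\cO_S$-algebra, and put $\fa:=\Lie(\Gamma)$. In this section a prime denotes pullback by $\Fr_S$. We identify $\fa'$ with the restricted Lie algebra of left-invariant $\cO_S$-derivations of $\cO_{\Gamma'}=\Fr_S^*\cO_\Gamma$.

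Each $\alpha\in H^0(S,\fa'\otimes\Omega^1_S)$ then defines a connection $d+\alpha$ on $\cO_{\Gamma'}$. By the curvature and the $p$-curvature of $\alpha$ \emph{for $\Gamma$} we mean those of $d+\alpha$. If $\Gamma$ comes from a smooth group over $\BF_p$, then $\Gamma'=\Gamma$, and these are the usual invariants of a connection on the trivial $\Gamma$-torsor, computed in the regular representation.

\begin{lem}\label{l:change}
Let $\Gamma_1,\Gamma_2$ be two such group schemes with the same underlying Lie algebra $\fa$. Suppose that the $p$-operation on $\fa'$ coming from $\Gamma_2$ is the one coming from $\Gamma_1$ plus a map $\lambda$. Then $\alpha$ has the same curvature for $\Gamma_1$ and $\Gamma_2$. If this curvature is zero, the two $p$-curvatures are related by
\[
\psi_2(D)=\psi_1(D)+\lambda(\alpha(D)).
\]
\end{lem}

\begin{proof}
For a section $a$ of $\fa'$, the commutator $[D,a]$ is the derivative $D(a)$ of $a$ for the canonical connection. So the curvature and the $p$-curvature are
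\begin{gather*}
D_1(\alpha(D_2))-D_2(\alpha(D_1))+[\alpha(D_1),\alpha(D_2)]-\alpha([D_1,D_2]),\\
\alpha(D)^{[p]}+J(D,\alpha(D))-\alpha(D^p).
\end{gather*}
As $J$ is a Lie polynomial, every term other than $\alpha(D)^{[p]}$ is determined by the bracket and the canonical connection of $\fa'$.
\end{proof}

\subsection{Torsors as differential forms}
Group schemes of height $1$ will act on their torsors on the left.

\begin{prop}\label{p:torsors}
Let $\Gamma$ have height $1$. There is an equivalence $T\mapsto\alpha_T$ from the groupoid of $\Gamma$-torsors on $S$ to the set of $\alpha\in H^0(S,\fa'\otimes\Omega^1_S)$ such that $d+\alpha$ is $p$-integrable. It commutes with pullback along morphisms of smooth schemes and with pushforward along homomorphisms of group schemes of height $1$.
\end{prop}

\begin{proof}
Let $T$ be a $\Gamma$-torsor. Its relative Frobenius $T\to T'$ is $\Gamma$-invariant, since that of $\Gamma$ is trivial. So it factors through a section of $T'$. There is no other section, because $S$ is reduced and $\Gamma'$ is infinitesimal. Thus $T'$ has a unique trivialization $T'=\Gamma'$.

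A $\Gamma$-torsor is a quasi-coherent algebra with a coaction of $\cO_\Gamma$, subject to a condition that can be checked after pullback by $\Fr_S$. So by \S\ref{sss:Cartier} and the previous paragraph, a $\Gamma$-torsor amounts to a $p$-integrable connection $\nabla$ on $\cO_{\Gamma'}$ for which the algebra structure and the coaction
\[
(\cO_{\Gamma'},\nabla)\to(\cO_{\Gamma'},d)\otimes(\cO_{\Gamma'},\nabla)
\]
are horizontal. Both are horizontal when $\nabla=d$. Hence they are horizontal for $\nabla$ if and only if each $\nabla_D-D$ is a left-invariant derivation, that is, $\nabla=d+\alpha$ for some $\alpha\in H^0(S,\fa'\otimes\Omega^1_S)$.

The construction visibly commutes with pullback. Let $\phi:\Gamma_1\to\Gamma_2$ be a homomorphism and $T_1\to T_2$ a $\phi$-equivariant map of torsors. The map $T_1'\to T_2'$ is horizontal, and it equals $\phi'$ because it preserves the unique sections. So $\alpha_{T_2}=\Lie(\phi')(\alpha_{T_1})$.
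\end{proof}

\subsubsection{Example}\label{sss:Frobenius torsor}
Let $G^{(F)}$ be the kernel of the finite faithfully flat homomorphism $\Fr_G:G\to G$. For $x\in G(S)$, the $S$-scheme $T_x:=\{y\in G\mid\Fr_G(y)=x\}$ is a $G^{(F)}$-torsor. We claim that
\begin{equation}\label{e:Maurer-Cartan}
\alpha_{T_x}=-dx\cdot x^{-1}.
\end{equation}
Indeed, $T_x'=\{y\mid\Fr_G(y)=\Fr_G(x)\}$ has the section $x$, so its trivialization is $y\mapsto z:=yx^{-1}$. Realize $G$ as a group of matrices. The entries of $y$ are pulled back from $T_x$, so they are horizontal. Therefore $\nabla z=y\,d(x^{-1})=-z\,dx\cdot x^{-1}$, whereas $(d+\alpha)z=z\alpha$.

\section{The Katz condition as $p$-integrability}\label{s:Katz}
\subsection{The group scheme $E$}
\subsubsection{A new $p$-operation}
Let $S$ be any scheme and $x\in G(S)$. Write $\sigma$ for the map $w\otimes f\mapsto w\otimes f^p$ on $W\otimes\cO_S$, where $W$ is any $\BF_p$-vector space. Consider the linear map
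\[
\kappa_x:(\fg\oplus\fg_1)\otimes\cO_S\to\fg_1\otimes\cO_S,\qquad \kappa_x(\xi,v):=\pr(\xi+\Ad_xv).
\]
Its source is the Lie algebra of the direct product $(G\times U^+)_S$, whose $p$-operation we denote by $a\mapsto a^{(p)}$. By \eqref{e:weights}, the second summand is central. So the formula
\begin{equation}\label{e:new operation}
a^{[p]}:=a^{(p)}+\bigl(0,\,\kappa_x(\sigma a)\bigr)
\end{equation}
defines another $p$-operation on the same Lie algebra. Let $\fe_x$ be the resulting restricted Lie algebra, and $E_x$ the corresponding group scheme of height $1$.

The construction commutes with base change. Since $\kappa_{x\circ\Fr_S}\circ\sigma=\sigma\circ\kappa_x$, the $p$-operation of $\Fr_S^*\fe_x=\fe_{x\circ\Fr_S}$ is
\begin{equation}\label{e:pulled back}
a\mapsto a^{(p)}+\bigl(0,\,\sigma(\kappa_x(a))\bigr).
\end{equation}

\subsubsection{$E_x$ as a central extension}
The projection $\fe_x\to\fg\otimes\cO_S$ respects the $p$-operations. By \eqref{e:weights}, its kernel $\fh_x=\fg_1\otimes\cO_S$ has the $p$-operation $v\mapsto\pr(\Ad_x\sigma v)$. This is exactly \eqref{e:Lau} for the display given by $x$. So we get an exact sequence
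\begin{equation}\label{e:extension}
1\to H_x\to E_x\to G^{(F)}_S\to1,
\end{equation}
where $H_x$ is the pullback of $\Lau_1^G$ to $S$. Addition $\fh_x\oplus\fe_x\to\fe_x$ is a homomorphism of restricted Lie algebras. Hence multiplication $H_x\times E_x\to E_x$ is a homomorphism, so $H_x$ is central.

In the universal case, where $S=G$ and $x$ is the identity map, we write $H$ and $E$.

\subsection{The gerbe $\sY$}
\subsubsection{Definition}\label{sss:Y}
Let $\tilde G$ denote $G$ regarded as a scheme over $G$ via $\Fr_G$. The group scheme $E$ acts on it through left translations by $G^{(F)}$. Put
\[
\sY:=[E\backslash\tilde G].
\]
For any scheme $S$, an object of $\sY(S)$ is thus a point $x\in G(S)$ with a \emph{lifting of $T_x$}, by which we mean an $E_x$-torsor $T$ with an equivariant map $T\to T_x$.

The morphism $\sY\to G$ is a gerbe banded by $H$; this is the usual gerbe of liftings \cite[Ch.~IV]{Gi}. Indeed, fppf-locally $T_x$ has a section $y$, which gives the lifting $E_x\to T_x$, $e\mapsto ey$. By \eqref{e:extension}, every lifting is locally isomorphic to this one, and its automorphisms are given by the action of the central subgroup $H_x$.

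If $Q$ is an $H_x$-torsor and $T$ is a lifting, we get another lifting $Q\cdot T$ by pushing $Q\times T$ forward along $H_x\times E_x\to E_x$.

\begin{thm}\label{t:key}
Let $S$ be smooth.

(i) There is an equivalence $\sY(S)\iso\BT_1^G(S)\times_{\Disp_1^G(S)}G(S)$ over $G(S)$, functorial in $S$.

(ii) If a lifting $T$ corresponds to a connection $\nabla$, then $Q\cdot T$ corresponds to $\nabla+\alpha_Q$.
\end{thm}

\begin{proof}
Fix $x\in G(S)$ and consider the display given by $x$. The connections satisfying condition (a) of \S\ref{ss:BT} are $\nabla=d+\omega$ with $\omega\in H^0(S,\fg_1\otimes\Omega^1_S)$. To such a connection associate the form
\begin{equation}\label{e:alpha}
\alpha:=(-dx\cdot x^{-1},\,\omega)\in H^0(S,\Fr_S^*\fe_x\otimes\Omega^1_S).
\end{equation}
By Proposition~\ref{p:torsors} and \eqref{e:Maurer-Cartan}, liftings of $T_x$ are the same as forms \eqref{e:alpha} which are $p$-integrable for $E_x$. We have to show that this $p$-integrability is equivalent to conditions (b) and (c).

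The connection induced by $\nabla$ on $\cF^-_G$ is $x\circ(d+\omega)\circ x^{-1}=d-dx\cdot x^{-1}+\Ad_x\omega$. Hence
\begin{equation}\label{e:KS}
\KS_\nabla=\kappa_x(\alpha).
\end{equation}
For the group $G\times U^+$, the connection $d+\alpha$ is the product of the $p$-integrable connection $x\circ d\circ x^{-1}$ and $\nabla$. So it is integrable if and only if $\nabla$ is, and then its $p$-curvature is $(0,\psi_\nabla)$. Now apply Lemma~\ref{l:change}, using \eqref{e:pulled back} and \eqref{e:KS}. We find that $\alpha$ is integrable for $E_x$ if and only if (b) holds, and then its $p$-curvature for $E_x$ is
\[
D\mapsto\bigl(0,\ \psi_\nabla(D)+\sigma(\KS_\nabla(D))\bigr).
\]
Its vanishing is condition (c). This proves (i).

Compatibility with pushforward in Proposition~\ref{p:torsors} gives $\alpha_{Q\cdot T}=\alpha_T+(0,\alpha_Q)$, which is (ii).
\end{proof}

\subsubsection{Example}
Take $G=\BG_a$ with the action of weight $1$. Then \eqref{e:new operation} reads $(\xi,v)^{[p]}=(0,(\xi+v)^p)$. The basis $(1,-1)$, $(0,1)$ shows that $E$ is the constant family with fiber $\alpha_p\times\mu_p$. So $\sY=G\times B\mu_p$, in agreement with \cite[\S4.4.5]{Dr}.

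\section{Proof of Theorems~\ref{t:1} and \ref{t:2}}\label{s:proofs}
It remains to descend along the $K$-torsor $G\to\Disp_1^G$.

\subsection{Proof of Theorem~\ref{t:1}}
The functor $\BT_1^G$ is a stack on $\Sm$, because torsors and connections glue and conditions (a)--(c) are local. By Theorem~\ref{t:key}(i), $\sY_{\Sm}\to\BT_1^G$ is a $K$-torsor. By Lemma~\ref{l:quotient}, there is a $GL(N)$-torsor $Z\to\sY$ with $Z$ a smooth affine scheme.

So the base change of $Z\to\BT_1^G$ to any smooth scheme $S$ is a $GL(N)$-torsor over a $K$-torsor over $S$. In particular, it is smooth, affine and surjective over $S$. Lemma~\ref{l:Yoneda}(ii) now gives the required stack. It has pure dimension $\dim\sY-\dim K=\dim G-\dim K=0$. \qed

\subsection{Proof of Theorem~\ref{t:2}}
Put $\sX:=\BT_{1,\BF_p}^G$. The smooth algebraic stacks $\sX\times_{\Disp_1^G}G$ and $\sY$ have the same restriction to $\Sm$. By Lemma~\ref{l:Yoneda}(i), they are isomorphic over $G$. So $\pi$ is a gerbe, and its pullback to $G$ is banded by $H$. We must check that this banding is defined over $\Disp_1^G$.

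Let $\sB$ be the stack of pairs $(b,Q)$, where $b$ is a point of $\sX$ and $Q$ is a torsor under $b^*\pi^*\Lau_1^G$. It is smooth and algebraic by \S\ref{sss:classifying}. Over a smooth scheme, let $m(b,Q)$ be obtained from $b$ by adding to its connection the form
\[
\alpha_Q\in H^0(S,\Fr_S^*(\fg_1)_{\cF^-}\otimes\Omega^1_S)=H^0(S,(\fg_1)_{\cF^+}\otimes\Omega^1_S).
\]
This recipe involves no trivialization. Conditions (a)--(c) can be checked locally, so they are preserved by Theorem~\ref{t:key}(ii). By Lemma~\ref{l:Yoneda}(i), we get a morphism $m:\sB\to\sX$ over $\Disp_1^G$ whose restriction to the trivial torsor is identified with the identity of $\sX$.

Applying $m$ to automorphisms of the trivial torsor gives a homomorphism
\begin{equation}\label{e:band}
\pi^*\Lau_1^G\to I_\pi,
\end{equation}
where $I_\pi$ is the relative inertia group of $\pi$. By Theorem~\ref{t:key}(ii) and Lemma~\ref{l:Yoneda}(i), the pullback of $m$ to $G$ is the morphism $(T,Q)\mapsto Q\cdot T$. So the pullback of \eqref{e:band} is the banding of $\sY$ from \S\ref{sss:Y}. Hence \eqref{e:band} is an isomorphism. \qed

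\appendix
\section{Generalities on smooth stacks}\label{s:stacks}
The following facts are standard and hold over any base field. Lemma~\ref{l:Yoneda}(i) is also proved, by the same argument, in \cite[Appendix~A]{Dr}.

\subsection{Quotients by finite group schemes}
\begin{lem}\label{l:quotient}
Let $X\to S$ be a morphism between smooth affine schemes, and let $\Gamma$ be a finite locally free group scheme over $S$ acting on $X$. Then $[\Gamma\backslash X]=[Z/GL(N)]$ for some $N$ and some smooth affine scheme $Z$.
\end{lem}

\begin{proof}
Add a trivial representation to the regular one so as to make the underlying module free. This embeds $\Gamma$ into some $GL(N)_S$. The diagonal action of $\Gamma$ on the smooth affine scheme $X\times GL(N)$ is free. So the quotient sheaf is an affine scheme $Z$, and the quotient map is finite, locally free and surjective \cite[Tag 03BM]{Sta}. Smoothness descends along such maps \cite[Tag 05B5]{Sta}, so $Z$ is smooth. Finally, $Z\to[\Gamma\backslash X]$ is a $GL(N)$-torsor.
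\end{proof}

\subsubsection{Classifying stacks}\label{sss:classifying}
Take $X=S$ and work smooth-locally on the base. We see that the classifying stack of a finite locally free group scheme over a smooth algebraic stack is again a smooth algebraic stack.

\subsection{Restriction to smooth schemes}
\begin{lem}\label{l:Yoneda}
(i) If $\sX_1,\sX_2$ are smooth algebraic stacks, then restriction is an equivalence $\Mor(\sX_1,\sX_2)\iso\Mor((\sX_1)_{\Sm},(\sX_2)_{\Sm})$.

(ii) Let $\sT$ be a stack on $\Sm$, and let $Z\to\sT$ be a morphism from a smooth affine scheme. Suppose that for every $S\to\sT$ with $S\in\Sm$, the fiber product $S\times_{\sT}Z$ is represented by a scheme which is smooth, affine and surjective over $S$. Then $\sT=\sX_{\Sm}$ for a quasi-compact smooth algebraic stack $\sX$ with affine diagonal.
\end{lem}

\begin{proof}
Recall that a smooth surjection has sections \'etale-locally.

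(i) Choose a smooth surjection from a scheme $X$ to $\sX_1$. On both sides, a morphism is an object of $\sX_2(X)$ with a descent datum. This description involves only $X$ and its double and triple fiber products over $\sX_1$. If these are schemes, they belong to $\Sm$, and we are done. This covers the case where $\sX_1$ is an algebraic space. In general the fiber products are smooth algebraic spaces, and we apply that case to them.

(ii) By assumption, $R:=Z\times_{\sT}Z$ is a smooth affine scheme, and both projections to $Z$ are smooth. By Yoneda's lemma in $\Sm$, $R\rightrightarrows Z$ is a groupoid in schemes. Put $\sX:=[Z/R]$. Both $\sX_{\Sm}$ and $\sT$ are the \'etale stackification of $S\mapsto(R(S)\rightrightarrows Z(S))$.
\end{proof}

\end{document}
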